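\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}

\title{The Three-Loop Higgs Boson Pole Mass at Next-to-Leading Power\\
in the Top-Yukawa Sector of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Future colliders should determine the Higgs boson mass to $10$--$20$~MeV. In the
top-Yukawa sector of the Standard Model, the 3-loop pole mass is available only at
leading power in the top mass and in the effective potential approximation, and the
momentum dependence of the self-energy has only been estimated numerically. We obtain in
closed form the renormalized 3-loop self-energy of order $y_t^6$ through first order in
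$p^2/m_t^2$. We then derive the complete 3-loop pole mass, at vanishing gauge couplings,
through order $y_t^6M_h^2$, including the Higgs self-coupling and the on-shell loops of
light scalars. The poles of our amplitudes reproduce the known 3-loop renormalization
group coefficients. The new $y_t^6M_h^2$ term raises $M_h$ by about $39$~MeV at $Q=m_t$
and cancels two thirds of the leading-power term, whose constant we also complete.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The HL-LHC and future $e^+e^-$ colliders are expected to measure the Higgs boson mass $M_h$
with an error of $10$--$20$~MeV~\cite{Blas}. In the Standard Model (SM) this measurement
fixes the quartic coupling $\lambda$, and with it the stability of the electroweak
vacuum~\cite{Bezrukov,Degrassi}. The relation between $M_h$ and $\lambda$ is not yet known
to the same accuracy.

The 2-loop relation is complete~\cite{MR,KPV}. At three loops the best available result is
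that of Martin~\cite{Martin22}, implemented in the code \texttt{SMDR}~\cite{SMDR}. It keeps
the full momentum dependence at order $g_s^4y_t^2$. At orders $g_s^2y_t^4$ and $y_t^6$ it
keeps only the leading power of the top mass, obtained from the effective
potential~\cite{Martin13} and from renormalization group (RG) invariance. The full 3-loop
potential is known~\cite{Martin17}, as are the 3-loop gaugeless corrections to the Fermi
constant~\cite{Martin25} and to the top mass and Yukawa coupling~\cite{BKV}. None of these
determines the momentum dependence of the Higgs self-energy.

The closest work to ours is that of Reyes and Fazio~\cite{RF}. They reduced the
momentum-dependent $O(y_t^6)$ self-energy with massless scalars to 294 master integrals,
evaluated these numerically, and quoted an effect of about $51$~MeV. They left the pole mass
for future work.

In this paper we compute the renormalized self-energy and the pole mass analytically, through
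next-to-leading power in $M_h^2/m_t^2$. The results are eqs.~(\ref{eq:Pi3}),
(\ref{eq:f3}) and (\ref{eq:g3}). Unlike Ref.~\cite{RF} we expand in the external momentum.
This lets us include the scalar masses and self-interactions, which are needed to make the
self-energy infrared finite and which contribute to $M_h$ at the same order. We separate hard
and soft momenta by the expansion by regions~\cite{BS}, as is done in the resummation of
Goldstone contributions to the potential~\cite{Gold1,Gold2}. The analogous 2-loop heavy-top
expansion of the Higgs wave function is in Ref.~\cite{DGK}.

Section~\ref{sec:self} expresses the momentum dependence through vacuum graphs.
Section~\ref{sec:masters} reduces these to known integrals. Section~\ref{sec:pole} contains
the renormalized results, their checks and their numerical size, and Section~\ref{sec:concl}
concludes. The longer amplitudes are given in two appendices.

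\section{\label{sec:self}Regularized Hard Self-energies}

We set the gauge couplings and all Yukawa couplings except $y_t$ to zero, and keep the number
of colors $N$ arbitrary. The potential is $m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$.
The vacuum expectation value $v$ minimizes the full effective potential, as in the
tadpole-free scheme of Refs.~\cite{Martin22,RF}. We write
\begin{equation}
t=\tfrac12y_t^2v^2,\qquad h=2\lambda v^2,\qquad G=m^2+\tfrac12h,\qquad H=G+h,\qquad
\kappa=\frac{y_t^2}{16\pi^2},
\end{equation}
and $s$ is the squared external momentum.

Until Section~\ref{sec:pole} all parameters are bare, and we work in $D=4-2\ep$ Euclidean
dimensions. In the integrals the top mass is set to one and each loop is divided by
$I=\int_k(k^2+t)^{-2}$, so the loop counting parameter is $\xi=y_t^2I$. We abbreviate
\begin{equation}
a=\frac1{1-\ep},\quad c=2-3\ep,\quad q=1-5\ep,\quad z=k^2,\quad \Delta=\frac1{z+1},\quad
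\theta=z\frac{d}{dz}.
\end{equation}
A list $[c_0,c_1,c_2,c_3]$ stands for $c_0+c_1\ep+c_2\ep^2+c_3\ep^3+O(\ep^4)$.

In the hard region every loop momentum is of the order of the top mass. This region gives a
local action $V(\phi)+\frac12Z(\phi)(\partial\phi)^2+\dots$ for the Higgs background $\phi$.
Let $S=(\slashed\partial+M)^{-1}$ be the top propagator for $M(x)=y_t\phi(x)/\sqrt2$, and let
$S_e$ and $S_o$ be its parts even and odd in Dirac matrices. Let $S_b$ and $P$ be the massless
bottom and scalar propagators. The 2-loop graph and the three classes of 3-loop graphs with
Yukawa vertices are
\begin{align}
\Gamma_2&=\tfrac12Ny_t^2\sum_i\Tr(PK_i),\qquad
\Gamma_a=-\tfrac14N^2y_t^4\sum_i\Tr(PK_i)^2,\label{eq:Ga}\\
\Gamma_b&=\tfrac14Ny_t^4\,\Tr\big[(S_o\sigma_R)^2+(S_o\sigma_L)^2
+2S_e\sigma_RS_e\sigma_L+(S_b\sigma_L)^2\big],\label{eq:Gb}\\
\Gamma_c&=\tfrac12Ny_t^4\int_{x_1\dots x_4}P^{13}P^{24}\,
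\tr\big[S_e^{12}S_o^{23}S_e^{34}S_o^{41}\big].\label{eq:Gc}
\end{align}
The sums run over the four real scalars. The kernels are products in position space:
$K_{h,G^0}=\frac12\tr(S_oS_o\pm S_eS_e)$, $K_{G^\pm}=\frac12\tr(S_oS_b)$, $\sigma_L=PS_o$ and
$\sigma_R=P(S_o+S_b)$.

The non-planar class $\Gamma_c$ is simple because a massless scalar line always joins vertices
of opposite chirality. Two crossed lines then force two chirality flips, which excludes the
bottom quark. An anticommuting $\gamma_5$ is sufficient. In $\Gamma_a$ each trace depends on
only two momenta, and elsewhere a single Levi-Civita tensor integrates to zero.

We now extract $Z$ from a graph with four vertices. Fix one vertex at the origin, integrate
over the others, and average over the four choices. After averaging over directions,
$\partial_\mu M\partial_\nu M\to\alpha\delta_{\mu\nu}$ and
$\partial_\mu\partial_\nu M\to\beta\delta_{\mu\nu}$, the two-derivative density has the form
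$\mathcal A\alpha+\mathcal B\beta$. By dimensions $\mathcal B\propto M^{1-6\ep}$. An
integration by parts shows that the graph contributes $y_t^2\cZ/D$ to $Z$, where
\begin{equation}
\cZ=\mathcal A-(1-6\ep)\mathcal B.\label{eq:ZAB}
\end{equation}
Two special backgrounds determine $\mathcal A$ and $\mathcal B$. Below, $\langle w\rangle$ is
the constant-mass graph with the weight $w$ inserted, and $\Sigma=\sum_{i<j}(x_i-x_j)^2$.

The first background uses conformal covariance, which has also been used to constrain
derivative expansions in the functional RG~\cite{DDTW}. Take
$M=\Omega=(1+2u\cdot x+u^2x^2)^{-1}$, as a series in $u$. The map $x'=\Omega\,(x+ux^2)$ makes
the mass constant, and the spin rotations cancel around each fermion loop. Each vertex is left
with the factor $\Omega^{(D-1)+(D/2-1)-D}=(1-2u\cdot x'+u^2x'^2)^{-\ep}$. This background has
$\alpha=4u^2/D$ and $\beta=\ep\alpha$. The average over origins gives
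$\sum_ix_i'^2\to\Sigma/2$ and $(\sum_ix_i')^2\to\Sigma$. At second order in $u$, therefore,
\begin{equation}
\mathcal A+\ep\mathcal B=\tfrac14\Big\langle\ep(2-D)\sum_ix_i'^2
+2\ep^2\Big(\sum_ix_i'\Big)^2\Big\rangle=-\tfrac14\ep(1-3\ep)\langle\Sigma\rangle.
\label{eq:conf}
\end{equation}

The second background is $M=1+\beta x^2/2$. Let a line have midpoint $X$ and extent
$r=i\partial_k$. Its Dirac equation is
$(i\slashed k+M(X)+\frac12\slashed\partial_X+\frac i2\beta X\cdot\partial_k
-\frac18\beta\partial_k^2)S=1$. With $S_0=(M-i\slashed k)/(z+M^2)$, the solution to first
order in $\beta$ is
\begin{equation}
S=S_0+\beta\Big\{\Big(\frac{X^2}2+\frac{r^2}{24}\Big)\partial_MS_0
-\frac i2[\slashed X,\slashed k]\Delta^2+\frac23(D-1)S_T\Big\},\qquad
S_T=(z+i\slashed k)\Delta^3.\label{eq:S}
\end{equation}
For a top line $l$, let $\bar l$ be the pair of vertices that it does not touch. The average
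over origins gives $X_l^2\to(\Sigma-r_l^2-r_{\bar l}^2)/8$ and $X_l\to(X_l-X_{\bar l})/2$. By
dimensions, $\sum_l\langle\Sigma\,\partial_{M_l}\rangle=(2-6\ep)\langle\Sigma\rangle$. Hence
$\mathcal B=\frac18(1-3\ep)\langle\Sigma\rangle+\mathcal R$, with
\begin{equation}
\mathcal R=\sum_l\Big\langle\tfrac23(D-1)S_T
-\tfrac i4[\slashed X_l-\slashed X_{\bar l},\slashed k]\Delta^2
-\big(\tfrac1{48}r_l^2+\tfrac1{16}r_{\bar l}^2\big)\partial_MS_0\Big\rangle_l,
\label{eq:R}
\end{equation}
where the expression in brackets replaces line $l$. Equations~(\ref{eq:ZAB}) and
(\ref{eq:conf}) now give, exactly in $\ep$,
\begin{equation}
\cZ=-\tfrac18(1-3\ep)^2\langle\Sigma\rangle-q\,\mathcal R.\label{eq:master}
\end{equation}

The same argument applies to a single kernel. In the conformal background, $K$ equals the
constant-mass kernel at mass $\sqrt{M(x_1)M(x_2)}$. Its two-derivative part about the midpoint
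is therefore
\begin{equation}
K^{(2)}=(\beta-\ep\alpha)\big(\tfrac1{24}r^2\dot K+\tfrac23(D-1)K^T\big)
-\tfrac18(1-\ep)\alpha\,r^2\dot K.\label{eq:K2}
\end{equation}
Here $\dot K=\partial_MK$, and $K^T$ is the sum over top lines of the replacement $S\to S_T$.

\section{\label{sec:masters}Vacuum Master Integrals}

Let $B$, $C$ and $E\propto z^{-\ep}$ be the 1-loop bubbles with two, one and no massive lines.
Subscripts denote powers of the massive propagators. Integration by parts (IBP)~\cite{CT}
gives
\begin{align}
B_{21}&=\frac{1-(1-2\ep)B}{z+4}=\tfrac12(\theta+\ep)B,\qquad B_{22}=-2B_{21}',\qquad
2B_{31}=(1+\ep)B_{21}+(z+2)B_{21}',\nonumber\\
C_2&=\Delta\big(1-(1-2\ep)C\big)=(\theta+\ep)C,\qquad C_3=\ep\Delta\big(\tfrac12+C_2\big).
\label{eq:bub}
\end{align}
Define $(F)_j=\int_kF/z^j$ and $\{F\}_n=\int_kF\Delta^n$. Combining eq.~(\ref{eq:bub}) with
$\int_k(\theta+2-\ep)F=0$ yields
\begin{align}
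0&=\big(3-j-(k+1)\ep\big)(B^k)_{j-1}+(8-2k-4j-4\ep)(B^k)_j+2k(B^{k-1})_j,\nonumber\\
0&=\big(3-j-(k+1)\ep\big)(C^k)_{j-1}+\big(2-k-j+(k-1)\ep\big)(C^k)_j+k(C^{k-1})_j,\nonumber\\
0&=\big(2-n-(1+k+l)\ep\big)\{E^lC^k\}_n+(n-k+2k\ep)\{E^lC^k\}_{n+1}
+k\{E^lC^{k-1}\}_{n+1},\label{eq:rec}\\
8\ep(B_{21}^2)_j&=\tfrac12(j-1+\ep)(j-2+2\ep)(B)_j
-\tfrac14(1-2\ep)(j-1+3\ep)(j-2+3\ep)(B^2)_j.\nonumber
\end{align}
The index $j$ need not be an integer. The starting values are $\{1\}_2=1$, $(B)_0=a^2$,
$(C)_0=0$ and the known single-scale integrals~\cite{Br92}, which we take from Sec.~II of
Ref.~\cite{Martin13}:
\begin{gather}
(C)_1=\{E\}_1=-\frac{a\gamma_1}{2(1-2\ep)},\qquad
(C^2)_0=(EB)_0=\frac{2a(1-4\ep)\gamma_2}{3c(1-2\ep)(1-3\ep)},\nonumber\\
(EC)_0=-\frac{\ep a\gamma_3}{6c(1-2\ep)(1-3\ep)},\qquad
\{E^2\}_1=-\frac{a\gamma_4}{3(1-2\ep)^2},\qquad
(B^2)_1=-\frac{2a\gamma_5}{3(1-2\ep)(1-3\ep)},\\
\gamma_1=[1,0,2\zeta_2,-2\zeta_3],\qquad\gamma_2=[1,0,0,8\zeta_3],\qquad
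\gamma_3=[1,0,6\zeta_2,-10\zeta_3],\nonumber\\
\gamma_4=[1,0,6\zeta_2,-4\zeta_3],\qquad\gamma_5=[1,0,0,-28\zeta_3].\nonumber
\end{gather}
In the integrals we need, the coefficients of the $\gamma_i$ are regular at $\ep=0$, so no
higher orders are required. We also use the tetrahedra~\cite{Br98} with two adjacent massive
lines, a massive triangle and a massive four-cycle:
\begin{equation}
T_n=[0,0,2\zeta_3,6\zeta_3+\tau_n],\qquad\tau_2=-5\zeta_4,\quad\tau_3=-9\zeta_4,\quad
\tau_4=c_H,
\end{equation}
where $c_H=32\,\mathrm{Li}_4(\frac12)-22\zeta_4+\frac43\ln^22\,(\ln^22-\pi^2)\simeq-13.26651$.

\begin{table}
\caption{\label{tab:K}Fermion-loop kernels. The last row counts twice in $\sum_i$.}
\begin{tabular}{|c|c|c|c|}
\hline
Scalar&$K$&$\dot K$&$K^T$\\ \hline\hline
$h$&$(z+4)B+2a$&$4(3-2\ep)B$&$(6-2\ep+4/z)B_{21}-2\ep/z$\\
$G^0$&$zB+2a$&$4(1-zB_{21})$&$2\theta B_{21}$\\
$G^\pm$&$(z+1)C+a$&$4(1-\ep)C$&$(1-\ep)C_2$\\ \hline
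\end{tabular}
\end{table}

We work out $\Gamma_a$ here. It is a ring with kernels on sides 1 and 3, so
$\Sigma=2r_1^2+2r_3^2+(r_2-r_4)^2$. On the kernels of Table~\ref{tab:K},
$r^2=-(4/z)\,\theta(\theta+1-\ep)$ and $\partial_M=2(1-\ep-\theta)$. On the two scalar lines,
$(r_2-r_4)^2$ gives $8(1-\ep)/z^3$. The commutator in eq.~(\ref{eq:R}) drops out of the
traces. After integrating by parts in $z$, eq.~(\ref{eq:master}) becomes
\begin{equation}
\cZ_a=\sum_i\Big\{\tfrac13q(3-2\ep)(K_iK_i^T)_2+\tfrac12\ep^2(\dot K_i^2)_3
-\tfrac23\ep(1+\ep)(1-2\ep)(1-3\ep)(K_i^2)_3\Big\},
\end{equation}
where couplings and color factors are omitted. The recurrences give
$\sum_i(\dot K_i^2)_3=96\ep+O(\ep^2)$ and
\begin{align}
\sum_i(K_iK_i^T)_2&=\big[1,-18,\tfrac{64}3+2\zeta_2,
-\tfrac{671}9-10\zeta_2-33\zeta_3\big],\nonumber\\
\sum_i(K_i^2)_3&=\big[-16,-4,-\tfrac{320}3-16\zeta_2,
-\tfrac{1064}9-\tfrac{80}3\zeta_2+112\zeta_3\big].\label{eq:KK3}
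\end{align}
The other two classes are treated in Appendix~\ref{app:A}. The results are
\begin{align}
\cZ_a&=\big[1,-13,\tfrac{260}3+2\zeta_2,-\tfrac{409}3-\tfrac{32}3\zeta_2-33\zeta_3\big],
\nonumber\\
\cZ_b&=\big[3,-\tfrac{35}3,\tfrac{11}4+6\zeta_2,
-\tfrac{259}{12}-\tfrac{65}3\zeta_2-6\zeta_3\big],\label{eq:Zabc}\\
\cZ_c&=\big[0,-\tfrac43,\tfrac{14}3+4\zeta_3,\tfrac{26}3+\zeta_3+2c_H\big].\nonumber
\end{align}

At two loops the density is $\frac12\sum_i(K_i^{(2)})_1$, and integration by parts sets
$\beta\to-(1-4\ep)\alpha$. An insertion of a squared scalar mass $\mu_iM^n$ gives instead
\begin{equation}
-\tfrac12\sum_i\mu_i\big\{(K_i^{(2)})_2-n(1-\ep)\alpha(\dot K_i)_3\big\},\qquad
\beta\to-(n-1-4\ep)\alpha.
\end{equation}
The second term comes from expanding the two scalar propagators in the inserted momentum. We
need $n=0$ with $\mu_i=m^2$, and $n=2$ with $\mu_h=3h/2$ and $\mu_G=h/2$. Altogether,
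\begin{gather}
Z=1+N\xi\big(1-\tfrac23\ep\big)+N\xi^2\Big(z_2+\frac{z_mm^2+z_hh}t\Big)+\xi^3z_3,\qquad
z_3=\frac{N^2\cZ_a+N(\cZ_b+\cZ_c)}D,\label{eq:Z}\\
z_2=\big[-\tfrac34,\tfrac{11}8,\tfrac{17}{48}-\tfrac12\zeta_2,
\tfrac{59}{32}+\tfrac{11}{12}\zeta_2+\tfrac12\zeta_3\big],\nonumber\\
z_h=\big[0,-\tfrac34,\tfrac{95}{24},-\tfrac{233}{48}-\tfrac16\zeta_2\big],\qquad
z_m=\tfrac12\ep+\tfrac{49}{12}\ep^2+O(\ep^3).\nonumber
\end{gather}

The hard potential enters the mass through $W=V''-V'/\phi=2y_t^2\,t\,\partial_t^2V$. The
derivatives are taken at fixed $m^2$ and $\lambda$. The terms we need are
\begin{equation}
W=h+4N\xi t+N\xi^2\Big(w_2t+\omega_hh+\omega_GG+\frac{\omega_{hh}h^2+\omega_{hG}hG}t\Big)
+\xi^3(w_3t+\omega_3h).\label{eq:W}
\end{equation}
Their coefficients are derived in Appendix~\ref{app:B}.

\section{\label{sec:pole}Pole Mass and Numerical Analysis}

From now on bare quantities carry a subscript $B$ where confusion is possible. We renormalize
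with $y_{tB}^2=Z_yy_t^2$, $t_B=Z_yZ_\phi t$ and $h_B=Z_\phi(h+\delta h)$. With $\rho=h/t$, the
RG functions of Ref.~\cite{CZ} give the $\overline{MS}$ counterterms needed at $Q^2=t$:
\begin{align}
Z_y&=1+\frac\kappa\ep\big(N+\tfrac32\big)+\frac{\kappa^2}{\ep^2}
\Big\{\big(N+\tfrac32\big)^2+\tfrac\ep4(3-9N-6\rho)\Big\},\nonumber\\
Z_\phi&=1-\frac{N\kappa}\ep-\frac{N\kappa^2}{\ep^2}\big(\tfrac34-\tfrac98\ep\big)
-\frac{N\kappa^3}{\ep^3}\Big\{\tfrac{N+3}4-\tfrac{9N+5}8\ep
+\big(2N-\tfrac{25}{48}+\zeta_3\big)\ep^2\Big\},\nonumber\\
\frac{\delta h}t&=\frac\kappa\ep(3\rho^2+2N\rho-4N)+\frac{N\kappa^2}{\ep^2}
\Big\{-8N-6+\big(3N-\tfrac{21}2\big)\rho+\big(10-\tfrac14\rho\big)\ep\Big\}\label{eq:ct}\\
&\quad+\frac{N\kappa^3}{\ep^3}\Big\{-12N^2-4N-9+\big(\tfrac{107}3N+11\big)\ep
+\big(\tfrac{26}3-\tfrac{65}2N-16\zeta_3\big)\ep^2\Big\}\nonumber\\
&\quad+\frac{N\kappa^3\rho}{\ep^3}\Big\{4N^2-35N-\tfrac{21}2
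+\big(\tfrac{13}3N+\tfrac{195}4\big)\ep
+\big(\tfrac{80}3N-\tfrac{627}8-22\zeta_3\big)\ep^2\Big\}.\nonumber
\end{align}
At this scale $\xi=\kappa Z_y(Z_yZ_\phi)^{-\ep}/\ep$. We drop a factor $1+O(\ep^2)$ per loop,
which does not affect finite results. We also define $\vartheta=t\,\partial_t$ and
\begin{equation}
U=(\vartheta-1)W=-4\ep N\xi t_B-2\ep N\xi^2w_2t_B+\dots
\end{equation}

Consider first the object of Ref.~\cite{RF}, the self-energy $\kappa^3\Pi^{(3)}$ at
$\lambda=0$. We keep a small scalar mass, $m^2\ll|s|\ll t$, and set $Q^2=t$. Three terms
depend on $s$.

(i) The hard region gives $-sZ_\phi Z$, with $h_B=-4N\kappa t/\ep$. By eqs.~(\ref{eq:Z}) and
(\ref{eq:ct}), the $\kappa^3$ coefficient of $Z_\phi Z$ is $\hat Z_3+N^2(5/\ep+13/6)$, where
\begin{equation}
\hat Z_3=N\big(\tfrac{115}{96}-\tfrac5{12}\zeta_2+\tfrac34\zeta_3+\tfrac12c_H\big)
-N^2\big(\tfrac{91}{16}+\tfrac56\zeta_2+\tfrac{31}4\zeta_3\big).\label{eq:Z3}
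\end{equation}

(ii) Two top triangles are joined by two soft Higgs lines. Each triangle is a vertex
$(2U-s\vartheta Z)/v$. The contribution to $\Pi^{(3)}$ is
$-\frac{N^2}{4t}\big(8t-(1-\frac23\ep)s\big)^2(1/\ep+B_0)$, with $B_0=2-\ln(-s/t)$. The
corresponding Goldstone term is $O(s^2)$.

(iii) A soft scalar tadpole carries the 1-loop mass insertion $2aN\kappa t$. By $SU(2)$
symmetry its two-derivative vertex, summed over the scalars and including the symmetry factor,
is
\begin{equation}
\frac1{v^2}\Big\{2\vartheta(\vartheta+1)Z+\sum_i(Z_i-Z)\Big\}
=\frac{N\kappa}{v^2}\big(1+\tfrac{23}6\ep+\dots\big),\qquad Z_i=1+N\xi K_i'(0).
\end{equation}
The contribution is $sN^2a(1+\frac{23}6\ep)\big(1/\ep-\ln(m^2/t)\big)$.

The $s$-dependent poles cancel in the sum. Up to a term independent of $s$,
\begin{equation}
\boxed{\;\Pi^{(3)}(s)=-s\hat Z_3-N^2\Big\{(16t-4s)\Big(2-\ln\frac{-s}t\Big)
+s\ln\frac{m^2}t\Big\}+O(s^2/t).\;}\label{eq:Pi3}
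\end{equation}
Error terms are understood up to logarithms. For $N=3$, $\hat Z_3\simeq-163.03$.

Equation~(\ref{eq:Pi3}) is complex for $s>0$, and its $s$-dependent part diverges as
$m^2\to0$. The difference $\Pi^{(3)}(s)-\Pi^{(3)}(0)$ with massless scalars, which is
evaluated with real master integrals in Ref.~\cite{RF}, therefore has an infrared pole that no
ultraviolet counterterm removes. Its finite part is not by itself a shift of $M_h$.

To obtain the pole mass we restore $\lambda$ and set $s=M_h^2$. In the soft region the Higgs
field has squared mass $s$ and the Goldstone bosons are massless. The non-derivative vertices
are of order $s+\kappa t$, divided by powers of $v$. A graph with $n$ soft loops thus scales as
$s(\kappa s/t)^n$ times non-negative powers of $\kappa$, $s/t$ and $\kappa t/s$. Through orders
$\kappa^3t$ and $\kappa^3s$ only $n=1$ survives, with at least one vertex of order $\kappa t$.
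The Goldstone bubble drops out because its on-shell vertex is $W/v+O(s)=O(s)$, and massless
tadpoles vanish.

Only the Higgs loop remains. Its cubic vertex is $V'''+\frac12Z'\sum_jp_j^2$. Since $W=sZ$ at
this order,
\begin{equation}
vV'''=3sZ+2U,\qquad v^2V''''-vV'''=2(1+2\vartheta)U,\qquad vZ'=2\vartheta Z.
\end{equation}
After subtracting the minimization condition, the pole equation is
\begin{equation}
sZ=W-\frac\xi{2t_BZ^2}\Big\{s\hat A\big(Z(1+2\vartheta)U-4U\vartheta Z\big)
+\hat B\big(2U^2+6sU(Z-\vartheta Z)\big)\Big\}+O(s^2/t),
\end{equation}
with $\hat A=a(s/t_B)^{-\ep}$ and $\hat B=(s/t_B)^{-\ep}\int_0^1du\,(1-u+u^2)^{-\ep}$.

The parameter $G$ first appears at two loops, so its 1-loop value $G_B=-2aN\xi t_B$ suffices.
Solving for $h_B$ gives $h_B=s+\sum_l\xi^l(t_BF_l+G_l)$, with
\begin{align}
F_1&=-4N,\qquad F_2=-Nw_2,\qquad F_3=-w_3+N^2(4\omega_h+2a\omega_G+16\ep^2\hat B),\nonumber\\
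G_1&=N\big(1-\tfrac23\ep\big),\qquad
G_2=N\big\{z_2-\omega_h-2\ep\big((3-2\ep)\hat A+6\hat B\big)\big\},\\
G_3&=z_3-\omega_3-N\ep w_2\big((3-4\ep)\hat A+6\hat B\big)
+N^2\big(8\omega_{hh}+2a\omega_{hG}-4z_h-2\ep az_m\big)\nonumber\\
&\quad+N^2\big(1-\tfrac23\ep\big)\big(6\ep(1-2\ep)\hat A+12\ep(1-\ep)\hat B-\omega_h\big).
\nonumber
\end{align}
We insert eq.~(\ref{eq:ct}) and solve for $h$ order by order, keeping the $O(\ep)$ terms of the
lower orders. All poles cancel, and
\begin{equation}
2\lambda v^2=M_h^2+\sum_{l=1}^3\kappa^l\cF_l,\qquad
\cF_l=t\,f_l+M_h^2\,g_l+O(M_h^4/t).\label{eq:match}
\end{equation}
Define $\ell=\ln(M_h^2/t)$, $A_h=1-\ell$ and $B_h=2-\pi/\sqrt3-\ell$, and let a bar denote the
value at $Q^2=t$. The lower orders are
\begin{equation}
\bar f_1=0,\qquad\bar g_1=-\tfrac23N,\qquad\bar f_2=4N(1+\zeta_2),\qquad
\bar g_2=-N\big(\tfrac{1855}{48}+\tfrac92\zeta_2+6A_h+12B_h\big).
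\end{equation}
Our main result is the pair of 3-loop coefficients
\begin{align}
\bar f_3&=N\big(\tfrac{109}3-19\zeta_2-114\zeta_3-8c_H\big)
+N^2\big(\tfrac{158}3+12\zeta_2+256\zeta_3+16B_h\big),\label{eq:f3}\\
\bar g_3&=N\big(\tfrac{1361}{32}-\tfrac{293}{12}\zeta_2+\tfrac{83}4\zeta_3+164\zeta_4
+\tfrac{17}2c_H+9A_h+42B_h\big)\nonumber\\
&\quad-N^2\big(\tfrac{6625}{48}+\tfrac72\zeta_2+\tfrac{863}4\zeta_3+12A_h+20B_h\big).
\label{eq:g3}
\end{align}
For $N=3$ these are $\bar f_3\simeq3370.5-144\ell$ and $\bar g_3\simeq-3443.0+135\ell$.

The dependence on $L=\ln(t/Q^2)$ follows by differentiating eq.~(\ref{eq:match}) with respect
to $Q$ at fixed $M_h$, using the RG functions of Ref.~\cite{CZ}. For $N=3$,
\begin{align}
f_1&=12L,\qquad g_1=-2-3L,\qquad f_2=\bar f_2-42L+18L^2,\qquad
g_2=\bar g_2-\tfrac{51}4L-\tfrac{153}4L^2,\nonumber\\
f_3&=\bar f_3+\big(\tfrac{1527}2+90\zeta_2+144\zeta_3\big)L-\tfrac{531}2L^2-99L^3,\\
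g_3&=\bar g_3+\big(6\bar g_2-\tfrac{1971}{16}-72\zeta_2+207\zeta_3\big)L
+\tfrac{1233}4L^2-\tfrac{81}2L^3.\nonumber
\end{align}

Reference~\cite{Martin22} and \texttt{SMDR} organize the series as
$s=h+\kappa\Delta^{(1)}(s,h)+\kappa^2\Delta^{(2)}(h)+\kappa^3\Delta^{(3)}$. The only
$h$-dependent term of $\Delta^{(1)}$ is $-\frac94h^2B(h,h)/t$, where $B(h,h)$ is the
renormalized Higgs bubble~\cite{MR}. Substituting eq.~(\ref{eq:match}) gives
\begin{equation}
\Delta^{(3)}=-\cF_3-\cF_2\,\partial_h\Delta^{(1)}-\tfrac12\cF_1^2\,\partial_h^2\Delta^{(1)}
+\cF_1\frac d{ds}\big(\cF_2+\cF_1\partial_h\Delta^{(1)}\big),\label{eq:conv}
\end{equation}
with $h=s$ after the $h$-derivatives are taken. At $Q^2=t$ and $N=3$ this is
\begin{equation}
\boxed{\;\Delta^{(3)}=t\,(-3370.5+144\,\ell)+M_h^2\,(3601.0-385.8\,\ell)+O(M_h^4/t).\;}
\label{eq:smdr}
\end{equation}

Three comparisons with the literature test the calculation.
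\begin{enumerate}
\item The 3-loop counterterms in eq.~(\ref{eq:ct}) were not used in computing the amplitudes.
The cancellation of poles therefore reproduces, for each color structure, the term
$N(6N-\frac{25}{16}+3\zeta_3)y_t^6$ of the Higgs anomalous dimension. It also reproduces the
terms $N(80N-\frac{1881}8-66\zeta_3)\lambda y_t^6$ and
$N(\frac{13}2-\frac{195}8N-12\zeta_3)y_t^8$ of $d\lambda/d\ln Q^2$~\cite{CZ}.
\item At leading power and fixed $\ell$, eq.~(\ref{eq:conv}) reproduces all terms in $L$, $L^2$
and $L^3$ of eq.~(3.6) of Ref.~\cite{Martin22}. The linear term tests the finite constant
$\bar g_2$.
\item The $\zeta_2$, $\zeta_3$ and $c_H$ parts of the constant in that equation also agree.
\end{enumerate}
These tests do not fix the new finite constants in $\hat Z_3$ and $\bar g_3$, which rest on the
derivation given here. That derivation was done by hand.

Our leading-power term exceeds that of Ref.~\cite{Martin22} by
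\begin{equation}
t\,(-198+48\sqrt3\,\pi+108\,\ell).\label{eq:diff}
\end{equation}
This expression is RG invariant at three loops, so the RG argument of that reference does not
constrain it. A difference is expected, because the soft Higgs bubble depends on the external
momentum already at leading power.

For a numerical estimate we take $y_t=0.93$, $Q=\sqrt t=163$~GeV and $M_h=125.2$~GeV. Then
$\kappa^3=1.64\times10^{-7}$ and $\ell=-0.528$. The two terms of eq.~(\ref{eq:smdr}) give
\begin{equation}
\delta M_h=\frac{\kappa^3\Delta^{(3)}}{2M_h}\simeq(-60+39)~\mathrm{MeV}.
\end{equation}
The new term is two to four times the projected experimental error. Most of it comes from the
scalar masses and self-interaction. The analytic momentum dependence $-s\hat Z_3$ amounts to
only $1.7$~MeV, far below the $51$~MeV quoted in Ref.~\cite{RF}. The terms in
eq.~(\ref{eq:diff}) nearly cancel at the physical masses and give $0.1$~MeV.

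\section{\label{sec:concl}Conclusions and perspectives}

We have computed the renormalized $O(y_t^6)$ Higgs self-energy through first order in $s/t$,
and the 3-loop pole mass in the top-Yukawa sector through order $y_t^6M_h^2$. A conformal
identity reduces the momentum dependence to a few known vacuum integrals, and the results are
in closed form. At $Q=m_t$ the 3-loop Yukawa contribution to $M_h$ changes from about
$-60$~MeV to about $-21$~MeV.

We have not computed the 3-loop terms of order $M_h^4/t$. Since $M_h^2/t\simeq0.6$ and the
first power correction is large, they may also matter at the $10$~MeV level. The same holds for
the mixed term of order $g_s^2y_t^4M_h^2$, which requires an extension of
eq.~(\ref{eq:master}) to gluon exchange.

\appendix

\section{\label{app:A}Planar and Non-planar Amplitudes}

\emph{Planar class.} Write $PS_o=-i\slashed kf$ and $PS_b=-i\slashed kf_0$, where
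\begin{equation}
2f=C+(a-C)/z,\qquad 2f_0=E.
\end{equation}
Let $\delta=\theta+\ep$, so that $\delta f=-C'$ and $\delta f_0=0$. On either function,
$\partial_M=-2\delta$ and $r^2=-(4/z)\,\theta(\theta+2-\ep)$, and the insertion of $S_T$ acts
as $-\frac12\delta(\delta+1)$.

Each term of eq.~(\ref{eq:Gb}) is a ring $\int_kwf_1f_2$, with the weights of
Table~\ref{tab:w}. Their sum is
\begin{equation}
v_b=\int_k\big\{w_o\big((f+f_0)^2+f^2\big)+2w_e(f+f_0)f+w_bf^2\big\}.\label{eq:vb}
\end{equation}
In eq.~(\ref{eq:master}) we move $\delta_1+\delta_2$ onto the weight, where it becomes
$-(\theta+c)$. Each ring then contributes
$\int_k(\mathcal Wf_1f_2+\varpi w\,\delta f_1\,\delta f_2)$, with
\begin{align}
\varpi&=-\tfrac23q\,(3-2\ep+1/z)-8\ep^2/z,\nonumber\\
\mathcal W&=(1-3\ep)^2\Big\{\big(\theta(\theta+c)-4\ep(1-\ep)\big)\frac wz+u_1\Big\}\\
&\quad+q\Big\{\tfrac13(3-2\ep)(\theta+c)(\theta+c-1)w
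-\tfrac16(\theta+c)\big(\theta(\theta+c)-8\ep(1-\ep)\big)\frac wz+u_2\Big\}.\nonumber
\end{align}
Here $u_1$ is $-\frac18(r_2-r_4)^2$ acting on the two connecting quark lines, and $-u_2$ is
their part of $\mathcal R$.

\begin{table}[h]
\caption{\label{tab:w}Weights of the planar rings.}
\begin{tabular}{|c|c|c|}
\hline
$w$&$u_1$&$u_2$\\ \hline\hline
$w_o=z^2\Delta^2$&$-z\Delta^2\big(\frac12(1-\ep)+\ep\Delta-\Delta^2\big)$
&$z^2\Delta^4(3-\ep-4\Delta)$\\
$w_e=-z\Delta^2$&$z\Delta^3(1-\ep+\Delta)$&$z\Delta^3\big(1-(6-\ep)\Delta+4\Delta^2\big)$\\
$w_b=1$&$-(1-\ep)/(2z)$&$0$\\ \hline
\end{tabular}
\end{table}

The weight $\mathcal W$ is a combination of $1,\Delta,\dots,\Delta^4$ and $1/z$. For
$\Phi_n=4\{f^2\}_n$ and $\Psi_n=4\{ff_0\}_n$, eq.~(\ref{eq:rec}) gives
\begin{align*}
\Phi_0&=\big[\tfrac13,\tfrac{11}6,\tfrac{101}{12}+2\zeta_2,
\tfrac{269}8+9\zeta_2-\tfrac{22}3\zeta_3\big],&
\Psi_0&=\big[\tfrac16,\tfrac{11}{12},\tfrac{85}{24}+\zeta_2,
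\tfrac{575}{48}+\tfrac{11}2\zeta_2-\tfrac53\zeta_3\big],\\
\Phi_1&=\big[-\tfrac13,-3,-\tfrac{43}3+2\zeta_2,
-\tfrac{107}2+9\zeta_2-\tfrac{14}3\zeta_3\big],&
\Psi_1&=\big[-\tfrac13,-\tfrac73,-10,-\tfrac{104}3-2\zeta_2-\tfrac23\zeta_3\big],\\
\Phi_2&=\big[\tfrac13,\tfrac23,-\tfrac43+2\zeta_2,-\tfrac{85}6+9\zeta_2+\tfrac23\zeta_3\big],&
\Psi_2&=\big[\tfrac13,\tfrac23,-\tfrac13+2\zeta_2,
-\tfrac{20}3+8\zeta_2-\tfrac{10}3\zeta_3\big],\\
\Phi_3&=\big[0,\tfrac12,-3+2\zeta_2,-19+9\zeta_2+6\zeta_3\big],&
\Psi_3&=\big[0,\tfrac12,-1+\zeta_2,-\tfrac{13}2+8\zeta_2-2\zeta_3\big],\\
\Phi_4&=\big[0,\tfrac16,-\tfrac{17}6+2\zeta_2,-\tfrac{92}3+9\zeta_2+14\zeta_3\big],&
\Psi_4&=\big[0,\tfrac16,-1+\zeta_2,-\tfrac{47}6+\tfrac{22}3\zeta_2-2\zeta_3\big].
\end{align*}
Likewise $4(f^2)_1=[0,-\frac43,-\frac{20}3,-\frac{76}3-\frac{16}3\zeta_2]$, and the $\varpi$
terms sum to $[0,0,-2,\frac{259}9+\frac29\zeta_2-\frac{32}3\zeta_3]$. The three structures in
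eq.~(\ref{eq:vb}) then contribute
\begin{align}
f_0^2:&\quad\big[\tfrac13,-\tfrac43,-\tfrac14+2\zeta_2,
\tfrac7{12}-8\zeta_2-\tfrac43\zeta_3\big],\nonumber\\
ff_0:&\quad\big[\tfrac76,-\tfrac{29}6,\tfrac32+3\zeta_2,
-\tfrac{31}6-\tfrac{34}3\zeta_2-\tfrac{11}3\zeta_3\big],\\
f^2:&\quad\big[\tfrac32,-\tfrac{11}2,\tfrac32+\zeta_2,-17-\tfrac73\zeta_2-\zeta_3\big].
\nonumber
\end{align}
Their sum is $\cZ_b$.

\emph{Non-planar class.} The top momenta obey $k_1+k_3=k_2+k_4$. The denominators are
$D_i=k_i^2+1$ for $i\le4$, $D_5=(k_2-k_3)^2$ and $D_6=(k_1-k_2)^2$. Let $J_{n_1n_2n_3n_4}$ be
the scalar integral with $n_5=n_6=1$, and let $\cN_{n_1n_2n_3n_4}$ carry the numerator
\begin{equation}
-k_2\cdot k_4=1+\tfrac12(D_5+D_6-D_1-D_3).
\end{equation}
A prime denotes $n_5=2$ with all other indices equal to one. The vacuum graph is $2\cN_{1111}$.

The operator $r^2$ maps $\Delta^n$ to $2n(D-2n-2)\Delta^{n+1}+4n(n+1)\Delta^{n+2}$ on the even
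lines 1 and 3. On the odd lines 2 and 4 one replaces $D$ by $D+2$. Omitting the overall
factor 2,
\begin{align}
\langle\Sigma\rangle&=16(\cN_{3111}+\cN_{1311})+8(1-\ep)\cN_{1211}
-8\ep(\cN_{2111}+\cN'),\nonumber\\
\mathcal R&=2(2-\ep)(\cN_{2111}-\cN_{1311})-2(3-\ep)\cN_{3111}-\ep\cN_{2121}
+(1-\ep)\cN_{1212}+\mathcal K+\mathcal S,\\
\mathcal K&=2(\cN_{4111}+\cN_{3121}+\cN_{1411}+\cN_{1312})\nonumber\\
&=(1+3\ep)\big\{\cN_{3111}+\cN_{1311}+\tfrac12(\cN_{2121}+\cN_{1212})
-\tfrac\ep2(\cN_{2111}+\cN_{1211})\big\},\nonumber\\
\mathcal S&=(1-2\ep)(k_1\cdot k_4)_{2111}+2(k_1\cdot k_4)_{2211}
+2(k_1\cdot k_2\;k_2\cdot k_4)_{2211}.\nonumber
\end{align}
The term $\mathcal S$ comes from the commutator in eq.~(\ref{eq:R}), and its parentheses
display numerators. For the second form of $\mathcal K$, note that in Schwinger parameters it
is $\frac16\big((\alpha_1+\alpha_3)^3+(\alpha_2+\alpha_4)^3\big)$. This contains the factor
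$\alpha_1+\dots+\alpha_4$, whose action is fixed by dimensional analysis.

The scalar integrals follow from $J_{1111}=T_4$, dimensional analysis and the triangle rule
\begin{equation}
(D-n_3-n_4-2n_5)J=\big\{n_3\mathbf3^+(\mathbf5^--\mathbf2^-)
+n_4\mathbf4^+(\mathbf5^--\mathbf1^-)\big\}J.
\end{equation}
Removing line 5 leaves $(B_{n_1n_2}B_{n_3n_4})_1$, and removing line 1 leaves
$\{C_{n_2}C_{n_4}\}_{n_3}$. We find $J'=[0,0,-1,6-\frac72\zeta_3]$ and
\begin{equation}
J_{2111}=\tfrac32\zeta_3\ep^3,\qquad J_{3111}=\tfrac18(5-\zeta_3)\ep^3,\qquad
J_{2121}=\tfrac14\ep^3,\qquad J_{2211}=\tfrac18(7\zeta_3-6)\ep^3.
\end{equation}
With the numerator included,
\begin{align}
\cN_{2111}&=\big[0,\tfrac16,\tfrac56,\tfrac{17}6-\tfrac92\zeta_3\big]-\tfrac12T_4,&
\cN_{1211}&=-\tfrac12\zeta_3\ep^3,&\cN_{2121}&=\tfrac14(1+\zeta_3)\ep^3,\nonumber\\
\cN_{3111}&=\big[0,0,\tfrac14,\tfrac{19}8-\tfrac{11}4\zeta_3\big],&
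\cN_{1311}&=\big(\tfrac98-\zeta_3\big)\ep^3,&\cN_{1212}&=\tfrac14(1-\zeta_3)\ep^3,\\
\cN'&=\big[0,\tfrac13,-\tfrac43,\tfrac{23}3-\tfrac52\zeta_3\big]+\tfrac12T_4,&
\cN_{2211}&=\big(\tfrac98\zeta_3-\tfrac54\big)\ep^3.\nonumber
\end{align}
The first two terms of $\mathcal S$ are $\frac12T_4-\frac52\zeta_3\ep^3$ and
$\frac12(5-\zeta_3)\ep^3$. The third is
\begin{equation}
2\cN_{2211}-\cN_{2111}-\cN_{1211}+\tfrac14\big(z^2B_{21}^2-(1-B)^2\big)_2
=\tfrac12T_4+\big[0,0,-\tfrac23,-\tfrac{29}6+\tfrac{11}2\zeta_3\big].
\end{equation}
Thus $\langle\Sigma\rangle=(60-64\zeta_3)\ep^3$ and
$\mathcal R=[0,\frac23,1,-\frac{41}6+\frac72\zeta_3]-T_4$. Twice eq.~(\ref{eq:master}) gives
$\cZ_c$.

\section{\label{app:B}Hard Potential}

These terms are implicit in the potential of Refs.~\cite{Martin13,Martin17}. We need their bare
hard parts, and derive them directly. At two loops we expand
$V_2=\frac12Ny_t^2\sum_i\int_kK_i/(z+m_i^2)$ to second order in $m_i^2=H,G$. Using
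$\vartheta H=3h/2$ and $\vartheta G=h/2$, we obtain $w_2=-4a-2\gamma_1$ and
\begin{align}
\omega_h&=[12,-20,44+4\zeta_2,-84-4\zeta_3],&\omega_G&=[0,-12,8,-24-8\zeta_2],\nonumber\\
\omega_{hh}&=\big[-3,\tfrac{21}2,-\tfrac{157}6-\zeta_2,\tfrac{1001}{18}+\zeta_3\big],&
\omega_{hG}&=\big[0,10,-\tfrac{46}3,\tfrac{326}9+8\zeta_2\big].
\end{align}

At three loops write $V_3=y_t^4I^3t\,(v_0t+v_GG+v_hh)$. Then
\begin{equation}
w_3=2c(1-3\ep)v_0,\qquad\omega_3=2(1-3\ep)(v_G+c\,v_h),
\end{equation}
and eqs.~(\ref{eq:Ga})--(\ref{eq:Gc}) give
$v_0=N(v_b+2\cN_{1111})-\frac14N^2\sum_i(K_i^2)_2$.

Let $\varphi$ be the complex neutral scalar. At first order in the masses, the propagators
$\langle\varphi\varphi^*\rangle$, $\langle\varphi\varphi\rangle$ and $\langle G^+G^-\rangle$
change by $-(G+h/2)/z^2$, $-h/(2z^2)$ and $-G/z^2$. Squaring the scalar line turns $f$, $f_0$
and $C$ into
\begin{equation}
\tilde f=-\Delta C-(1-2\Delta)C',\qquad\tilde f_0=-(1-\ep)E/z,\qquad
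\tilde C=-\Delta C-2z\Delta C'.
\end{equation}
The planar class then requires
\begin{align}
Y_1&=\textstyle\int_k(w_o+w_e)\tilde f\,(2f+f_0)
=\big[2,\tfrac83,\tfrac{56}3+2\zeta_2,14+2\zeta_2+8\zeta_3\big],\nonumber\\
Y_2&=\textstyle\int_k\tilde f_0\big((w_o+w_e)f+w_of_0\big)
=\big[\tfrac56,\tfrac{13}6,\tfrac{29}6+4\zeta_2,
\tfrac{32}3+12\zeta_2-\tfrac{13}3\zeta_3\big],\nonumber\\
Y_3&=\textstyle\int_kf\tilde f
=\big[\tfrac16,1,4,\tfrac{161}{12}-\tfrac12\zeta_2+\tfrac43\zeta_3\big],\\
Y_4&=\textstyle\int_kw_e\tilde C\,(2f+f_0)
=\big[\tfrac12,-\tfrac34,3+\tfrac12\zeta_2,-\tfrac{43}4-\zeta_2+2\zeta_3\big].\nonumber
\end{align}
In the non-planar class, $\langle\varphi\varphi^*\rangle$ gives $-2(2G+h)\cN'$. The
$\langle\varphi\varphi\rangle$ insertion has numerator $-k_3\cdot k_4$ and gives
$-h(2\cN'-T_4)$.

A quartic scalar vertex leaves a scaleless tadpole. A cubic vertex joined to a quark triangle
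has the trace $2\,\tr(S_eS_oS_o)+\tr(S_eS_bS_o)$, with coefficient $\frac12Nhy_t^4$. It
contributes $NY_5$ to $v_h$, where
\begin{equation}
Y_5=4T_3+T_2+2\{C^2\}_1+\{EC\}_1-5(EB)_1-(EC)_1=[0,1,8+10\zeta_3,41+48\zeta_3-41\zeta_4].
\end{equation}
Collecting terms,
\begin{align}
v_G&=-2N(Y_1+Y_2+Y_3+2\cN')+\tfrac12N^2\sum_i(K_i^2)_3,\nonumber\\
v_h&=N(Y_5-Y_1-2Y_4-4\cN'+T_4)+\tfrac12N^2(K_h^2)_3.
\end{align}
The sum over $i$ is given in eq.~(\ref{eq:KK3}), and
$(K_h^2)_3=[-8,\frac{28}3,-60,\frac{88}9+56\zeta_3]$. Finally,
\begin{align}
w_3&=N\big[9,\tfrac{11}2,-\tfrac{25}6+18\zeta_2+16\zeta_3,
-\tfrac{91}3+7\zeta_2+96\zeta_3+8c_H\big]\nonumber\\
&\quad+N^2\big[34,-\tfrac{284}3,216+20\zeta_2,-\tfrac{1322}3-28\zeta_2-276\zeta_3\big],\\
\omega_3&=N\big[-24,58,-\tfrac{281}3-36\zeta_2+24\zeta_3,
\tfrac{998}3+72\zeta_2+16\zeta_3-164\zeta_4-8c_H\big]\nonumber\\
&\quad+N^2\big[-32,\tfrac{404}3,-\tfrac{1112}3-16\zeta_2,
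\tfrac{2536}3+\tfrac{64}3\zeta_2+224\zeta_3\big].
\end{align}

\end{document}
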